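\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\large \bf The number of soft parton interactions as an invariant\\
of the multiplicity distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The number of soft parton interactions is extracted from multiplicity
distributions by prescribing the probabilities of multiple interactions and the
distribution produced by one of them. We prove that both prescriptions can be
removed. We consider an infinite-dimensional class of distributions, which
contains the Tevatron fit of the independent pair parton interactions (IPPI)
model. For them, any other description by independent identical interactions
either has no multiple interactions or needs a larger maximum number of them.
That number exceeds by one the number of critical values of the generating
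function. The probabilities and the single-interaction distribution are recovered
stably, and the optimal stability exponent is found. For negative binomial
interactions the threshold $k>2$ is sharp. Weaker statements hold for all $k$.
\end{abstract}

\section{Introduction}

Several pairs of partons can interact in one collision of high-energy hadrons.
Their number is not observed. It is inferred from the produced particles, most
simply from the multiplicity distribution $P(n)$ and its shoulder.

Dremin and Nechitailo \cite{dn04,dn11} did this in the independent pair parton
interactions (IPPI) model. There each pair yields a negative binomial distribution
(NBD) with parameters $m$ and $k$, and $j$ pairs are active with probability
$w_1^j$ for $j\le j_{max}$. Their fits give $j_{max}=4$ at 0.9 and 1.8 TeV and
$j_{max}=6$ at 7 TeV. The multiladder model \cite{kaid,mwal} has other
probabilities and gives 8 at 7 TeV \cite{dn11}. Later analyses use two or three
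NBDs \cite{ghosh,zbor}, or eikonal probabilities with Poisson emission of clusters
\cite{lr}. All of them fix the form of the components in advance. One could
therefore suspect that fewer interactions, each with a suitably distorted
distribution, would give the same $P(n)$.

The available general methods do not answer this objection. Relations free of such
input have been obtained for correlations between several rapidity bins or
particle species \cite{bz,bo}. In statistics, the law of one term of a random sum
is recovered when the law of the number of terms is known or has a prescribed form
\cite{bg,bmp}. We know of no result which recovers both laws from one distribution
without prescribing the form of either.

We prove such a result here. In terms of generating functions, the question is
whether two compositions with polynomial outer factors can coincide. Ritt solved
this problem for polynomial inner factors \cite{ritt}, and Pakovich for entire ones
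\cite{pak}. We borrow from that subject the idea of following the branches of the
outer polynomials from infinity. Its theorems do not apply, because the generating
function of an unknown interaction is analytic only in a disc. Indeed, uniqueness
turns out to hold or fail according to the value of $k$.

No new fit is made. The numbers below are obtained by substituting published
parameters into our formulae.

\section{Uniqueness of the IPPI model}

Let $j$ independent identical interactions occur with probability $w_j$, where
$1\le j\le J\equiv j_{max}$, $J\ge2$ and $w_J>0$. Let $g(z)=\sum_ng_nz^n$ be the
generating function of one interaction. Then
\begin{equation}
G(z)\equiv\sum_nP(n)z^n=W(g(z)),\qquad W(x)=\sum_{j=1}^Jw_jx^j. \label{main}
\end{equation}
The IPPI model is the case
\begin{equation}
w_j=w_1^j,\qquad g(z)=g_0(1-z/R)^{-k},\qquad R=1+k/m,\qquad g_0=(1+m/k)^{-k}.
\label{ippi}
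\end{equation}

We compare (\ref{main}) with a \emph{rival} model $V(h(z))$. Here
$V(y)=\sum_{j=1}^{J'}v_jy^j$ contains arbitrary probabilities with $v_{J'}>0$,
and $h(z)=\sum_nh_nz^n$ is an arbitrary probability generating function.

Two kinds of rivals with the same $G$ cannot be excluded in general. One may call
the whole event a single interaction, so that $V(y)=y$ and $h=G$. One may also
split every NBD into $s$ equal parts, so that $V(y)=W(y^s)$ and $h=g^{1/s}$. The
most one can hope to prove is thus that $J$ is the smallest nontrivial number of
interactions, and that the model with this number is unique.

We allow any weights in (\ref{main}) and any $g$ of the form
\begin{equation}
g(z)=g_0\exp\sum_{n\ge1}\frac{c_n}{n}\Big(\frac zR\Big)^n,\qquad R>1,\qquad
c_1\ge c_2\ge\dots\to\kappa>2. \label{class}
\end{equation}
In the clan picture \cite{gvh}, $c_n/(nR^n)$ is the mean number of clans with $n$
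particles. An NBD has $c_n=\kappa=k$. Its convolutions with a Poisson distribution
and with NBDs of smaller $m/k$ also have this form. Put
\begin{equation}
\rho=\max\{|g(Re^{it})|:\ \pi-2\pi/\kappa\le t\le\pi\}. \label{rho}
\end{equation}
For an NBD, $\rho=[2(1+m/k)\cos(\pi/k)]^{-k}$.

The \emph{critical values} of a function are its values at the zeros of its
derivative. We require that
\begin{equation}
|a|>W(\rho)\quad\mbox{for every critical value $a$ of $W$}. \label{cond}
\end{equation}
In particular $w_1>0$. We call $W$ \emph{generic} if it has $J-1$ distinct
critical values. We call $h$ a \emph{cluster source} if
$h=\exp\sum_n\lambda_n(z^n-1)$ with $\lambda_n\ge0$. This describes a Poisson
number of clusters with an arbitrary decay law, that is, any infinitely divisible
distribution of counts.

\begin{theorem}
Assume (\ref{class}) and (\ref{cond}). Then the critical values of $G$ in $|z|<R$
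are exactly those of $W$. If $V(h)=G$ and $J'\le J$, there is a polynomial
$\varphi$ such that
\begin{equation}
W=V\circ\varphi,\qquad h=\varphi\circ g. \label{regroup}
\end{equation}
Moreover:

(i) if $J'=J$, then $V=W$ and $h=g$;

(ii) if $J'<J$, then $h$ is not a cluster source;

(iii) if $J'<J$ and $W$ is generic, then $J'=1$.
\end{theorem}

In (i) and (iii) nothing is assumed about the rival weights or the rival
interaction. For generic $W$ the theorem gives $j_{max}$ without a fit:
\begin{equation}
j_{max}=1+\#\{G(z):\ G'(z)=0,\ |z|<R\}. \label{count}
\end{equation}

The IPPI weights are generic for every $J$ (see Appendix 1). Their critical values
satisfy
\begin{equation}
J^J(1+a)^{J+1}=(J+1)^{J+1}a^J,\qquad |a|\ge1/4. \label{univ}
\end{equation}
Hence Theorem 1 applies to the IPPI model whenever $k>2$ and $\rho<1/4$. This
includes all $k\ge2.25$, $m\ge10$. Eq.~(\ref{univ}) also gives a test of the
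weights which involves neither $m$ nor $k$. For $J=4$ the critical values of $G$
must be $-0.326$ and $-0.233\pm0.370\,i$ for every $g$ allowed by the theorem.

A measured distribution is never exact, so we need to know what happens when the
rival distribution $P'$ is only close to $P$. We use the Hellinger distance
\[
d^2=\sum_n\big(\sqrt{P'(n)}-\sqrt{P(n)}\big)^2 .
\]
For small relative deviations, $4N_{ev}d^2$ is the usual $\chi^2$ for $N_{ev}$
events. Let $x_1,\dots,x_{J-1}$ be the zeros of $W'$, and put
\begin{equation}
r_*=\max_i\,\min\{|z|:\ g(z)=x_i\}<R,\qquad
\beta_*=\min\Big\{1,\ 2-\frac{2\ln r_*}{\ln R}\Big\}. \label{beta}
\end{equation}

\begin{theorem}
Assume (\ref{class}) and (\ref{cond}), and let $W$ be generic. Fix $0<p<1-w_1$.
Consider all rivals with $J'\le J$ which have either a cluster source or a
probability $1-v_1\ge p$ of multiple interactions. Take $\beta=1$ if $r_*^2<R$,
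and any $0<\beta<\beta_*$ otherwise. There are constants $d_0>0$ and $C$,
independent of the rival, such that $d\le d_0$ implies $J'=J$ and
\begin{equation}
\max_j|v_j-w_j|+\sum_n|h_n-g_n|\le C\,d^{\,\beta}. \label{stab}
\end{equation}
If all $w_j>0$, then (\ref{stab}) is false for every $\beta>\beta_*$.
\end{theorem}

Thus no rival of this kind with fewer interactions can even approximate $P$
arbitrarily well. The theorem also gives a statistical rate. For a sample drawn
from $P$, the mean contribution of bin $n$ to $d^2$ is at most
$\min\{2P(n),1/N_{ev}\}$. Since $P(n)$ decays exponentially, the sum is
$O(\ln N_{ev}/N_{ev})$. By the triangle inequality, a minimum-$d$ fit over these
rivals finds the weights and the whole single-interaction distribution with an
error of order $(\ln N_{ev}/N_{ev})^{\beta/2}$, in probability.

The condition $k>2$ cannot be relaxed for arbitrary rivals (see Appendix 2). It
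can be dropped if the rival interaction is restricted, and then one also controls
the mean number of interactions $\langle j\rangle$.

\begin{theorem}
Let $g$ be an NBD with any $m,k>0$, and let the weights be arbitrary with $w_1>0$.
Let $V(h)=G$, where $h$ is any finite convolution of NBDs and Poisson
distributions, and $J'$ may be infinite. Then
\begin{equation}
J'\ge J,\qquad \langle j\rangle_V\ge\langle j\rangle_W,\qquad h'(1)\le m.
\label{ineq}
\end{equation}
If in addition $k>1$, $J'<\infty$ and $v_1>0$, then $V=W$ and $h=g$.
\end{theorem}

We now turn to the fits of \cite{dn11}. At 1.8 TeV they have $J=4$, $k=4.42$ and
$m=12.944$. Then $\rho\approx4\cdot10^{-4}$, and all three theorems apply. No model
with $j_{max}=2$ or 3 gives this distribution, whatever its weights and its
single-interaction law. Exactly one model with $j_{max}=4$ does.

For this fit $w_1=0.5188$ and $R=1.341$. The zeros of $W'$ are $x=-1.168$ and
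$x=1.238\,e^{\pm i\,96.4^\circ}$. The points $z=1+(k/m)(1-x^{-1/k})$ at which $g$
takes these values have $|z|^2=1.238$ and $1.095$. Both numbers are below $R$, so
$\beta=1$. Giving up the NBD and the geometric weights therefore costs at most a
logarithm in the rate $N_{ev}^{-1/2}$ of a parametric fit.

At 7 TeV and $|\eta|<2.4$ the fit has $J=6$, $\langle j\rangle=1.92$ and
$m\approx16.4$. The text of \cite{dn11} does not quote $k$ for it. For any $k$,
every rival of Theorem 3 has $j_{max}\ge6$, $\langle j\rangle\ge1.91$, and a mean
multiplicity per interaction not above $m$. If $k\ge2.25$, the values
$2\le j_{max}\le5$ are excluded for arbitrary rivals. Theorem 3 applies equally at
0.9 TeV, where the minimum is 4.

These statements concern the fitted distributions and, through Theorem 2, those
close enough to them. We have not computed $d_0$ and $C$, and we do not claim that
the present data reach the required accuracy. At 7 TeV, for example, fits with 6
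and with 8 pairs are both acceptable. The interactions are assumed throughout to
be independent and identical.

We conclude that, under the stated conditions, the smallest nontrivial number of
parton interactions is a property of $P(n)$ itself. So are the corresponding
probabilities and the distribution produced by one pair. The values of $j_{max}$
found in \cite{dn11} are the minimal ones for the fitted distributions, in the
sense of Theorem 1 at the Tevatron and at least of Theorem 3 at the LHC.

\section{Appendix 1}

Here we prove the theorems, apart from the last sentence of Theorem 2. If $V(h)=G$,
then $v_jh^j\le G$ coefficient by coefficient, so $h$ converges in $|z|<R$.

\medskip\noindent{\bf The values taken by $g$.}
We show that $L=\ln g$ is univalent in $|z|<R$ and that its image contains the
half-strip
\[
S=\{u:\ {\rm Re}\,u>\ln\rho,\ |{\rm Im}\,u|\le\pi\}.
\]
Put $\zeta=z/R$, $b_n=c_n-c_{n+1}\ge0$ and $s_n(\zeta)=\sum_{l=1}^n\zeta^l/l$.
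Then $\sum b_n<\infty$ and
\begin{equation}
L=\ln g_0-\kappa\ln(1-\zeta)+\sum_nb_ns_n(\zeta). \label{L}
\end{equation}
The variable $\tau=-\ln(1-\zeta)$ ranges over a convex domain, and
$dL/d\tau=\kappa+\sum_nb_n(1-\zeta^n)$ has a positive real part. Integration along
segments shows that $L$ is univalent (the Noshiro--Warschawski argument).

Summation by parts gives $|s_n|\le2/|1-\zeta|$. So $L$ is continuous on
$|\zeta|\le1$ except at $\zeta=1$. We use the inequalities of Young \cite{young}
and of Fej\'er and Jackson \cite{jack}:
\[
{\rm Re}\,s_n(e^{it})\ge-1,\qquad {\rm Im}\,s_n(e^{it})\ge0\qquad(0\le t\le\pi).
\]
The first extends to the disc by the minimum principle, and gives
${\rm Re}\,L\to+\infty$ as $\zeta\to1$. The second gives
$|{\rm Im}\,L|\ge\kappa(\pi-|t|)/2$ at $\zeta=e^{it}$, $0<|t|\le\pi$. A boundary
point with $|{\rm Im}\,L|\le\pi$ thus has $|t|\ge\pi-2\pi/\kappa$, and so
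${\rm Re}\,L\le\ln\rho$.

Hence no boundary value of $L$ lies in $S$. The part of $S$ covered by $L$ is open
and closed in $S$ and contains all large real $u$. It is therefore all of $S$.
Denote the inverse of $L$ by $Z(u)$. It is analytic near $S$, and $0<Z(u)<R$ for
large real $u$.

\medskip\noindent{\bf Proof of Theorem 1.}
We have just seen that $g'\ne0$ in $|z|<R$ and that $g$ takes every value with
$|x|>\rho$. For $|x|\le\rho$ we have $|W(x)|\le W(\rho)$. By (\ref{cond}), all
zeros of $W'$ lie in $|x|>\rho$. Since $G'=W'(g)g'$, the first assertion follows.

Choose $\varepsilon>W(\rho)$ such that the disc $D=\{|\xi|<\varepsilon\}$ contains
no critical value of $W$. Then $W^{-1}(D)$ consists of $J$ disjoint domains, each
mapped conformally onto $D$. The one which contains $0$, call it $D_0$, contains
the whole disc $|x|\le\rho$.

Let $B=\{|x|>\rho,\ -\pi\le\arg x\le\pi\}$, where the two banks of the negative
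axis are regarded as distinct. The function $H(x)=h(Z(\ln x))$ is analytic on $B$,
including the banks, and
\begin{equation}
V(H(x))=W(x). \label{VH}
\end{equation}
It is positive for large $x>0$. By (\ref{VH}) and continuity,
\begin{equation}
H(x)=(w_J/v_{J'})^{1/J'}\,x^{J/J'}\,(1+o(1))\qquad(x\to\infty\mbox{ in }B).
\label{asy}
\end{equation}

\emph{Step 1: $V$ has no critical value in $D$.} Take $a\in D$. Join it to infinity
by a path $\gamma$ along which $|\xi|$ increases. Apart from its initial point, let
$\gamma$ lie in the open upper or lower half-plane and avoid the critical values
of $V$ and $W$. Let it end as a ray with argument $\theta$, $0<|\theta|<\pi$.

The path has $J$ lifts $\Gamma_l$ under $W$. Since $W$ is real on the real axis,
they can meet this axis only at their initial points. Their arguments at infinity
are the numbers $(\theta+2\pi l)/J$ in $(-\pi,\pi)$. So $l$ runs through $J$
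\emph{consecutive} integers.

Exactly one lift starts in $D_0$. The other $J-1$ never enter $D_0$, because
$\gamma$ does not return to $D$ after leaving it. They therefore lie in $B$. For
each of them, $H(\Gamma_l)$ is a lift of $\gamma$ under $V$. By (\ref{asy}) its
argument at infinity is $(\theta+2\pi l)/J'$. Values of $l$ which differ modulo
$J'$ thus give different lifts. Since $J\ge J'$, our $J-1$ values of $l$ represent
at least $J'-1$ residues.

At the initial point of $\Gamma_l$ we have $V'(H)H'=W'\ne0$. So $H(\Gamma_l)$
starts at a simple root of $V-a$. Only one lift starts at a given simple root.
Hence $V-a$ has at least $J'-1$ distinct simple roots, and its remaining root is
then simple too.

\emph{Step 2: $H$ is a polynomial.} By Step 1, $V^{-1}$ has $J'$ single-valued
branches in $D$, with disjoint images. Choose $\rho'>\rho$ with
$W(\rho')<\varepsilon$. The set $B\cap\{|x|<\rho'\}$ is connected, so on it
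$H=V^{-1}\circ W$ for one of these branches. This formula continues $H$ to a
single-valued analytic function in $|x|<\rho'$.

In particular, the values of $H$ on the two banks agree for $\rho<|x|<\rho'$. Both
are analytic along the banks, so they agree for all $|x|>\rho$. By Morera's
theorem $H$ extends to an entire function. By (\ref{VH}) it has polynomial growth,
so it is a polynomial $\varphi$. The identity theorem gives (\ref{regroup}).

\emph{Step 3: the three cases.} Setting $z=1$ gives $\varphi(1)=1$. The polynomial
$\varphi$ is real, and it has no positive zero because $W>0$ there. So
$\varphi(0)\ge0$, and $V(\varphi(0))=0$ gives $\varphi(0)=0$. If $J'=J$, then
$\varphi$ is linear, and hence $\varphi(x)=x$. This is (i).

If $J'<J$, then $\deg\varphi\ge2$, while $\varphi'(0)\ne0$ because $w_1>0$. So
$\varphi$ has a root $x_0\ne0$, which is also a root of $W$. As $W$ is injective on
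$D_0$, we have $|x_0|>\rho$. Therefore $h=\varphi\circ g$ has a zero in $|z|<R$. A
cluster source has none: $\lambda_n\le h_n/h_0$, so its exponent converges wherever
$h$ does. This is (ii).

Finally, suppose that $2\le J'<J$, and let $V'(y_0)=0$. The roots of $\varphi-y_0$
have total multiplicity at least 2. Each is a zero of $W'=V'(\varphi)\varphi'$ of
at least the same multiplicity, and all give the critical value $V(y_0)$. So $W$
has at most $J-2$ critical values. This proves (iii). $\square$

\medskip\noindent{\bf The IPPI weights.}
With $t=w_1x$ we have $(t-1)(W-a)=t^{J+1}-(1+a)t+a$. At a critical point with value
$a$, this polynomial has a multiple root $t\ne0,1$. Hence
\[
1+a=(J+1)t^J,\qquad a=Jt^{J+1},\qquad t=\frac{(J+1)a}{J(1+a)}.
\]
The second derivative $(J+1)Jt^{J-1}$ does not vanish, and $a$ determines $t$. So
$W$ is generic. Eliminating $t$ gives the equation in (\ref{univ}). If $|a|<1/4$,
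that equation would imply $3^{J+1}<4(J+1)(1+1/J)^J$. This is false for $J=2$, where
both sides equal 27. It is false for $J\ge3$, where $3^{J+1}>4e(J+1)$.

Since $W(\rho)\le\rho$ for $\rho\le1$, condition (\ref{cond}) holds if $\rho<1/4$.
The factor $(1+m/k)^k$ in $1/\rho$ grows with $m$ and $k$. The $k$-derivative of
$k\ln(2\cos(\pi/k))$ is $\ln(2\cos s)+s\tan s$ with $s=\pi/k$. It equals $\ln2$ at
$s=0$ and increases with $s$. So $\rho$ decreases with both $m$ and $k$. At $m=10$,
$k=2.25$ one finds $1/\rho\approx4.19$.

\medskip\noindent{\bf Proof of Theorem 2.}
\emph{Step 1: convergence.} Take any sequence of the allowed rivals with $d\to0$.
The multiplicity from one interaction never exceeds the total one, so the
distributions $(h_n)$ are tight. Along a subsequence $V$ and $h$ converge to a
rival with $V(h)=G$ and degree at most $J$. The condition $1-v_1\ge p$ survives in
the limit. So does the cluster property, which is equivalent to $h^{1/s}$ being a
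probability generating function for every positive integer $s$ \cite{feller}. By
Theorem 1 the limit is $(W,g)$.

Thus $v_j\to w_j$ and $h_n\to g_n$ as $d\to0$, uniformly over the rivals. For small
$d$ we have $J'=J$ and $v_1\ge w_1/2$. The case $d=0$ is settled by Theorem 1.

\emph{Step 2: an approximate identity beyond the unit disc.} Choose
$\max(1,r_*)<r<r_1<R$ such that $W'(g)\ne0$ on $|z|=r$. If $r_*^2<R$, choose also
$r^2<r_1$. Let $N$ be the largest integer with $d^2r_1^N\le1$, and put
$\tilde h=\sum_{n\le N}h_nz^n$.

With $e_n=|\sqrt{P'(n)}-\sqrt{P(n)}|$ we have $v_1h_n\le P'(n)\le2P(n)+2e_n^2$.
Therefore
\[
\tilde h(r_1)\le(4/w_1)\,(G(r_1)+1).
\]
It follows that $\tilde h\to g$ uniformly in $|z|\le r$. It also follows that
$\tilde G=V(\tilde h)$ is uniformly bounded in $|z|\le r_1$.

The coefficients of $\tilde G$ up to order $N$ equal $P'(n)$, and
$|P'(n)-P(n)|\le2e_n\sqrt{P(n)}+e_n^2$. For these coefficients we use the
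Cauchy--Schwarz inequality. For the remaining ones we use Cauchy's estimate on
$|z|=r_1$. In $|z|\le r$ this gives
\begin{equation}
|\tilde G-G|\le2d\Big(\sum_{n\le N}P(n)r^{2n}\Big)^{1/2}+d^2r^N+C(r/r_1)^N .
\label{approx}
\end{equation}
If $r^2<r_1$, each term is $O(d)$. Otherwise the sum in brackets is at most
$(r^2/r_1)^NG(r_1)$. Each term is then $O((r/r_1)^N)=O(d^{\,2-2\ln r/\ln r_1})$,
and we take $r$ close to $r_*$ and $r_1$ close to $R$. In both cases
\begin{equation}
|\tilde G-G|\le Cd^{\,\beta}\qquad(|z|\le r). \label{approx2}
\end{equation}

\emph{Step 3: the critical values.} Choose $z_i$ with $g(z_i)=x_i$ and
$|z_i|\le r_*$. Then $G'(z_i)=0$ and $G''(z_i)=W''(x_i)g'(z_i)^2\ne0$. The
polynomial $V$ has a critical point $y_i\to x_i$. By Hurwitz's theorem,
$\tilde h(\tilde z_i)=y_i$ at a point $\tilde z_i\to z_i$. There
$\tilde G'(\tilde z_i)=0$.

By (\ref{approx2}) and Cauchy's estimate, $G'(\tilde z_i)=O(d^\beta)$. Hence
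$\tilde z_i-z_i=O(d^\beta)$, and
\[
V(y_i)-W(x_i)=\tilde G(\tilde z_i)-G(z_i)=O(d^\beta).
\]

The $J-1$ critical values are local analytic coordinates near $W$ on the complex
polynomials of degree $J$ with $V(0)=0$, $V(1)=1$. This is a form of a known fact
\cite{looi}, and the proof is short. A variation $\delta V$ changes the $i$th
critical value by $\delta V(x_i)$ to first order. If all these changes vanish, then
$\delta V$ has the $J+1$ distinct zeros $0,1,x_1,\dots,x_{J-1}$, so $\delta V=0$.
By the inverse function theorem, $v_j-w_j=O(d^\beta)$.

\emph{Step 4: the single interaction.} On $|z|=r$ we now have
$W(\tilde h)-W(g)=O(d^\beta)$, together with $\tilde h\to g$ and $W'(g)\ne0$. Hence
$\tilde h-g=O(d^\beta)$ on this circle. Since $r>1$, Cauchy's estimate shows that
the moduli of the coefficients of $\tilde h-g$ sum to $O(d^\beta)$. Then also
$\sum_{n>N}h_n=1-\tilde h(1)=O(d^\beta)$. This proves (\ref{stab}). $\square$

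\medskip\noindent{\bf Proof of Theorem 3.}
The rival has $h'/h=\lambda+\sum_ik_i/(R_i-z)$ with $R_i\ge R$. The reciprocal of a
sum of reciprocals of positive affine functions is concave. So $c=h/h'$ is positive
and concave on $(-\infty,R)$. The identity $V(h)=G$ extends to this half-line by
analyticity, since $0<h<1$ for $z<1$. Define
\[
j_W(z)=\frac{gW'(g)}{W(g)},\qquad j_V(z)=\frac{hV'(h)}{V(h)}\in[1,J'].
\]
Computing $G'/G$ in both models gives
\[
\frac{c(z)}{R-z}=\frac1k\,\frac{j_V(z)}{j_W(z)} .
\]
The left side is nondecreasing in $z$, because $c$ is positive and concave. As
$z\to-\infty$ we have $g\to0$ and $j_W\to1$, so its limit there is at least $1/k$.
Hence $j_V\ge j_W$ for all $z<R$. The limit $z\to R$ gives $J'\ge J$. The point
$z=1$ gives $\langle j\rangle_V\ge\langle j\rangle_W$. The last inequality in
(\ref{ineq}) follows because the two models have the same mean multiplicity.

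Now let $k>1$, $J'<\infty$ and $v_1>0$. The function
$Z(u)=R[1-(g_0e^{-u})^{1/k}]$ maps the whole strip $|{\rm Im}\,u|\le\pi$ into the
plane cut along $[R,\infty)$. There $h$ is analytic and has no zeros. So
$H(x)=h(Z(\ln x))$ is analytic and nonzero for all $x\ne0$, $|\arg x|\le\pi$, and
it satisfies (\ref{VH}).

For $x>0$ it is positive, so $H\to0$ as $x\to+0$. Thus $H=V^{-1}\circ W$ near
$x=0$, where $V^{-1}$ is the local inverse at the origin. As in Step 2 of the proof
of Theorem 1, $H$ extends to a polynomial. Its only zero is a simple one at $0$,
and $H(1)=1$. Hence $H(x)=x$, so $V=W$ and $h=g$. $\square$

\section{Appendix 2}

Here we show what happens when the conditions are dropped, and we complete the
proof of Theorem 2.

Condition (\ref{cond}) cannot be omitted. Take $W=x(3+2x)^2/25$, which has the
critical value $0$, and any NBD $g$. Then $V=y^2$ and $h=(3g^{1/2}+2g^{3/2})/5$
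give the same $G$ with $J'=2$ instead of $J=3$.

For the other examples, let $W$ be generic with all $w_j>0$, and let $x_*$ be a
zero of $W'$. Shift the critical values at $x_*$ and $\bar x_*$ by a small real
$\delta$, keeping the others fixed. By Step 3 in the proof of Theorem 2, this
defines a real polynomial $V_\delta$. Its coefficients are positive, and
$\max_j|v_j-w_j|$ is of exact order $|\delta|$.

Outside any fixed small discs around $x_*$ and $\bar x_*$ there is, for small
$\delta$, an analytic function $\varphi_\delta$ with
\begin{equation}
V_\delta\circ\varphi_\delta=W,\qquad |\varphi_\delta(x)-x|\le C|\delta|(1+|x|).
\label{def}
\end{equation}
Away from the critical points it is given by the implicit function theorem. Near a
critical point with an unchanged value $a$, write $V_\delta-a=\sigma_\delta^2$,
where $\sigma_\delta$ is a local coordinate analytic in $\delta$. Then take
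$\varphi_\delta=\sigma_\delta^{-1}\circ\sigma_0$. At infinity do the same with
$\sigma_\delta=V_\delta^{-1/J}$. These definitions agree on the overlaps, where
each gives the only root of $V_\delta(y)=W(x)$ near $x$. Likewise $\varphi_\delta$
is real for real $x$, and $\varphi_\delta(1)=1$.

\medskip\noindent{\bf The threshold $k=2$.}
Let $g$ be an NBD with $k\le2$ and let $J$ be even. This includes the IPPI weights
with $J=4$ and $J=6$. Then $W'$ has a zero $x_*<0$. For $|z|\le R$, $z\ne R$, we
have $|\arg g|<\pi$, and $g\to\infty$ as $z\to R$. So for some $R'>R$ the function
$g$ omits a neighbourhood of $x_*$ in the domain
\[
\Delta=\{|z|<R',\ |\arg(z-R)|>\pi/4\}.
\]
By (\ref{def}), $h=\varphi_\delta\circ g$ is analytic in $\Delta$ and satisfies
$|h-g|\le C|\delta|\,|1-z/R|^{-k}$ there.

The transfer theorem \cite{fo} states that a function analytic in $\Delta$ and
bounded by $K|1-z/R|^{-k}$ has coefficients bounded by $CK(n+1)^{k-1}R^{-n}$. Here
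$C$ depends only on $\Delta$ and $k$. Hence $|h_n-g_n|\le C|\delta|g_n$. For small
$\delta$, then, $h$ is a probability generating function, and $V_\delta(h)=G$
exactly. A continuum of models with the same $J$ gives the same $P(n)$. So
Theorem 1(i) fails for every $k\le2$.

\medskip\noindent{\bf Optimality of the exponent.}
Changing the weights by $\delta$ at fixed $g$ changes every $P(n)$ by a factor
$1+O(\delta)$. Then $d=O(\delta)$, so $\beta>1$ is impossible.

It remains to treat $r_*^2>R$. Let $x_*$ attain the maximum in (\ref{beta}), and
take $1<r<r_*$. The function $h=\varphi_\delta\circ g$ is analytic in $|z|\le r$,
and $|h_n-g_n|\le C_1|\delta|r^{-n}$. By (\ref{class}), $g_n\ge g_0R^{-n}$. Let $N$
be the largest integer such that
\[
C_1|\delta|(R/r)^{N+1}\le g_0(1-1/r).
\]
Then $h_n\ge0$ for $n\le N$, and $\sum_{n>N}h_n\ge0$. Moving this last sum to
$n=N+1$ turns $h$ into a probability generating function.

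With the weights of $V_\delta$, it gives an allowed rival for which $P'(n)=P(n)$ at
all $n\le N$. So $d^2\le2\sum_{n>N}P(n)\le Cr_1^{-N}$ for any $1<r_1<R$. On the
other hand, $|\delta|$ is of exact order $(r/R)^N$. Therefore, with a constant
$c_0>0$,
\[
\max_j|v_j-w_j|\ge c_0\,d^{\,2\ln(R/r)/\ln r_1}.
\]
The exponent tends to $\beta_*$ as $r\to r_*$ and $r_1\to R$. Hence (\ref{stab})
fails for every $\beta>\beta_*$. $\square$

\end{document}
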